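\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Jac}{Jac}

\title[Maximal surfaces and maximal representations]{The maximal surface of a maximal representation into $\SO_0(2,n+1)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier, Tholozan and Toulisse proved that a maximal representation of a closed surface group into $\SO_0(2,n+1)$ admits a unique equivariant maximal space-like surface in $\HH^{2,n}$. We give a short proof of their theorem.

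We obtain existence from Labourie's minimal surface by computing the degree of one line bundle. We obtain uniqueness from an elementary comparison of areas, which involves neither the boundary at infinity nor a maximum principle. Labourie's conjecture for these representations follows at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal representations of surface groups into Hermitian Lie groups are higher rank analogues of Fuchsian representations. For the group $\SO_0(2,n+1)$, the analogy can be seen in the pseudo-hyperbolic space $\HH^{2,n}$ of negative lines in $\R^{2,n+1}$, where a canonical invariant surface plays the role of the hyperbolic plane. Collier, Tholozan and Toulisse \cite{CTT} constructed this surface, and derived from it their results on geometric structures, length spectra and minimal surfaces. The purpose of this note is to simplify the proof of its existence and uniqueness.

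Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$ and universal cover $\tS$, and $n\geq 0$. All maps are smooth.

\subsection*{Maximal surfaces in $\HH^{2,n}$}

By a \emph{reparametrization} we mean a diffeomorphism of $\tS$ that commutes with $\Gamma$.

\begin{MainThm}[Collier--Tholozan--Toulisse \cite{CTT}]\label{t:main}
Every maximal representation $\rho:\Gamma\to\SO_0(2,n+1)$ admits an equivariant maximal space-like embedding $u:\tS\to\HH^{2,n}$, unique up to reparametrization. The image of $u$ is the only connected $\rho$-invariant maximal space-like surface on which $\Gamma$ acts cocompactly.
\end{MainThm}

The case $n=1$ goes back to Barbot, B\'eguin and Zeghib \cite{BBZ}. The existence proof in \cite{CTT} starts from an equivariant minimal surface in the Riemannian symmetric space $\XX$ of $\SO_0(2,n+1)$, provided by the work of Labourie. It then uses polystability to put the associated Higgs bundle in a normal form, and Simpson's theorem on cyclic Higgs bundles to split the harmonic metric. The uniqueness proof, inspired by Bonsante and Schlenker \cite{BS}, identifies the ideal boundary of an invariant surface with the Anosov limit curve, confines the surface to the convex hull of that curve, and applies a maximum principle on the product of two surfaces.

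Theorem \ref{t:main} also follows from the solutions of the asymptotic Plateau problem by Labourie--Toulisse--Wolf \cite{LTW} and Seppi--Smith--Toulisse \cite{SST}. These results are more general and their proofs are much longer. In both, uniqueness again comes from a maximum principle.

\subsection*{Labourie's conjecture}

Labourie \cite{LabEnergy} raised the question of uniqueness for equivariant minimal surfaces, and settled it for Hitchin representations in rank $2$ \cite{LabCyclic}. Our argument also recovers the following.

\begin{MainCor}[\cite{CTT}]\label{c:labourie}
For a maximal representation $\rho:\Gamma\to\SO_0(2,n+1)$, exactly one point $X$ of the Teichm\"uller space of $\Sigma$ admits a $\rho$-equivariant weakly conformal harmonic map $\widetilde X\to\XX$. This map is an embedding.
\end{MainCor}

We refer to \cite{CTT} for the reduction of the other Hermitian groups of rank $2$ to this case.

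\subsection*{Strategy of the proof}

We view $\XX$ as the space of positive definite planes in $\R^{2,n+1}$. The tangent planes of a space-like immersion $u$ into $\HH^{2,n}$ then define its \emph{Gauss map} $G_u$, with values in $\XX$. Theorem \ref{t:main} will follow from two independent statements.

\begin{MainThm}\label{t:gauss}
Let $\rho$ be maximal and let $X$ be a Riemann surface structure on $\Sigma$. Every $\rho$-equivariant weakly conformal harmonic map $f:\widetilde X\to\XX$ is the Gauss map of a $\rho$-equivariant conformal maximal space-like immersion $\widetilde X\to\HH^{2,n}$.
\end{MainThm}

The derivative of $f$ generates a holomorphic line bundle, whose degree is non-negative because $\rho$ is maximal and whose curvature is non-positive because $f$ is conformal. The equality case says that this line bundle is real, and its real points are the immersion we want. The construction is that of \cite{CTT}, but a single Chern--Weil inequality replaces the theory of Higgs bundles. Curvature computations of this kind have been applied to the Toledo invariant since \cite{Toledo}.

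\begin{MainThm}\label{t:area}
Let $\rho$ be maximal and let $u,v:\tS\to\HH^{2,n}$ be $\rho$-equivariant space-like immersions, with $u$ maximal. Then the areas of the metrics that they induce on $\Sigma$ satisfy
\[\Area(v)\leq\Area(u),\]
and equality holds only if $u=v\circ h$ for a reparametrization $h$.
\end{MainThm}

Each normal space of $u$ meets $v$ exactly once. This defines a map of degree one from $\Sigma$ to itself, and we show that its Jacobian is at most $1$. The closest earlier argument is that of Yang Li \cite[Section 2]{Li}, who compares volumes through the same normal projection for graphs with a common boundary in flat space (see Remark \ref{r:comparison}).

Apart from textbook facts, we quote one result, the existence of the minimal surface in $\XX$ (Theorem \ref{t:labourie}). It predates \cite{CTT}, where it is also taken as an input, and it is used only for the existence statements.

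\section{Maximal representations into $\SO_0(2,n+1)$}

\subsection{The Toledo invariant}

Let $\scal{\cdot}{\cdot}$ be the bilinear form of signature $(2,n+1)$ on $\R^{2,n+1}$. For $P\in\XX$, the subspace $P^\perp$ is negative definite, and we write $\pi_P$ for the orthogonal projection onto $P$. Since $\XX$ is contractible, there are two ways to orient the planes $P$ continuously, and both are invariant under the connected group $\SO_0(2,n+1)$. Choose one of them.

\begin{lem}\label{l:projection}
For $P,P'\in\XX$, the map $\pi_P:P'\to P$ does not decrease lengths and preserves orientation. In particular, its determinant in oriented orthonormal bases is at least $1$.
\end{lem}

\begin{proof}
We have $\scal{\pi_Pw}{\pi_Pw}\geq\scal{w}{w}$ for every vector $w$, because $P^\perp$ is negative definite. The determinant thus has absolute value at least $1$. It is continuous on the connected space $\XX\times\XX$ and equals $1$ on the diagonal.
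\end{proof}

Let $E_\rho$ be the flat $\R^{2,n+1}$-bundle over $\Sigma$ with holonomy $\rho:\Gamma\to\SO_0(2,n+1)$. An equivariant map $f:\tS\to\XX$ amounts to an orthogonal splitting
\[E_\rho=U\oplus V,\]
where $U$ is the oriented plane bundle with fibers $f(x)$. Such maps exist and are all equivariantly homotopic, as $\XX$ is contractible. Hence the Euler number $\deg U$ depends only on $\rho$.

\begin{defi}
The integer $\deg U$ is the \emph{Toledo invariant} of $\rho$. The representation $\rho$ is \emph{maximal} if $|\deg U|=2g-2$.
\end{defi}

From now on $\rho$ is maximal, and we orient the planes of $\XX$ in such a way that
\begin{equation}\label{e:toledo}
\deg U=\deg T\Sigma=2-2g.
\end{equation}

\subsection{Harmonic maps}

Given $f$ as above, write the flat connection of $E_\rho$ as $\nabla+\Psi$. Here $\nabla$ is a metric connection preserving $U$ and $V$, and $\Psi$ is a $1$-form with values in the skew-adjoint endomorphisms that exchange $U$ and $V$. Under the identification $f^*T\XX=\mathrm{Hom}(U,V)$, the Levi-Civita connection is induced by $\nabla$, and $df$ is $\Psi|_U$.

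Let $X$ be a Riemann surface structure on the oriented surface $\Sigma$ and let $z=x+iy$ be a local coordinate. Extend all tensors complex linearly, and set
\[\Phi=\Psi(\partial_z),\qquad \overline\Phi=\Psi(\partial_{\bar z}),\qquad R=[\nabla_z,\nabla_{\bar z}].\]
The block-diagonal part of the flatness equation is
\begin{equation}\label{e:flat}
R=\overline\Phi\Phi-\Phi\overline\Phi.
\end{equation}
The map $f$ is harmonic if and only if $\nabla_{\bar z}\Phi=0$, and weakly conformal if and only if $\tr\Phi^2=0$.

\begin{theo}[Labourie \cite{LabEnergy}, Hartnick--Strubel \cite{HS}]\label{t:labourie}
If $\rho$ is maximal, then there are a Riemann surface structure $X$ on $\Sigma$ and a $\rho$-equivariant weakly conformal harmonic map $\widetilde X\to\XX$.
\end{theo}

\begin{rmk}
Labourie's argument applies to every reductive, well displacing representation into a semi-simple Lie group. For such a representation the energy is a proper function on Teichm\"uller space \cite{LabEnergy}, and Corlette's harmonic map \cite{Corlette} is weakly conformal at a minimum \cite{SU,SY}. Maximal representations are reductive by \cite{BIW} and well displacing by \cite{HS}.
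\end{rmk}

\section{Maximal space-like surfaces in $\HH^{2,n}$}

\subsection{Space-like surfaces and their Gauss maps}

The space $\HH^{2,n}$ is the quotient by $\pm1$ of the quadric $\{\scal{w}{w}=-1\}$, with the induced pseudo-Riemannian metric. A map $u$ from a simply connected surface $M$ to $\HH^{2,n}$ lifts to this quadric. We choose one of the two lifts and still call it $u$.

The map $u$ is a \emph{space-like immersion} if $g_u=\scal{du}{du}$ is a Riemannian metric, and it is \emph{complete} if $g_u$ is. Its \emph{Gauss map} is $G_u(x)=du(T_xM)\in\XX$. Note that $u(x)\perp G_u(x)$. As a vector-valued function on $(M,g_u)$, the map $u$ has Hessian $\Hess u=g_u\,u+\mathrm{II}$, where $\mathrm{II}$ is the second fundamental form in $\HH^{2,n}$. The immersion is \emph{maximal} if $\mathrm{II}$ is trace-free, that is, if
\begin{equation}\label{e:maximal}
\Delta u=2u,\qquad\text{where }\Delta=\tr_{g_u}\Hess.
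\end{equation}

The next lemma is a linear version of the description of space-like surfaces as graphs in \cite{CTT}.

\begin{lem}\label{l:retraction}
Let $u:M\to\HH^{2,n}$ be a complete space-like immersion of a simply connected surface.
\begin{itemize}
\item[(a)] For each $P\in\XX$ there is a unique point $r_u(P)\in M$ whose image under $u$ is orthogonal to $P$. The map $r_u:\XX\to M$ is smooth.
\item[(b)] The maps $u:M\to\HH^{2,n}$ and $G_u:M\to\XX$ are embeddings.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{l:projection}, the map $\pi_P\circ u:M\to P$ is a local diffeomorphism, and the pull-back of the Euclidean metric is at least $g_u$, hence complete. So $\pi_P\circ u$ is a covering of $P$, and therefore a diffeomorphism. The point $r_u(P)$ is the preimage of $0$, and it depends smoothly on $P$ by the implicit function theorem.

Since $r_u\circ G_u=\mathrm{id}$, the Gauss map is an embedding. If $u(x')=\pm u(x)$, then $u(x')\perp G_u(x)$, so $x'=r_u(G_u(x))=x$. Thus $u$ is an injective immersion into $\HH^{2,n}$. It is proper because $\pi_P\circ u$ is.
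\end{proof}

A $\rho$-equivariant space-like immersion $u:\tS\to\HH^{2,n}$ is complete, since $g_u$ descends to $\Sigma$. Its lift to the quadric may be equivariant only up to sign, but $G_u$ and $r_u$ are equivariant.

\begin{lem}\label{l:orientation}
If $u:\tS\to\HH^{2,n}$ is a $\rho$-equivariant space-like immersion, then $du:T_x\tS\to G_u(x)$ preserves orientation for all $x$.
\end{lem}

\begin{proof}
Let $\ell$ and $U$ be the sub-bundles of $E_\rho$ defined by $u$ and $G_u$. Then $du$ is an isomorphism from $T\Sigma$ to $\mathrm{Hom}(\ell,U)$. The latter bundle inherits an orientation from $U$, since $-\mathrm{id}$ preserves the orientation of a plane. It has the same Euler number as $U$, since $\ell$ is trivial on a double cover. If $du$ reversed orientation, \eqref{e:toledo} would give $2-2g=2g-2$.
\end{proof}

\subsection{Existence of the maximal surface}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
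On $V_\C=V\otimes\C$, write $(s,t)=-\scal{s}{t}$ and $|s|^2=(s,\bar s)$. We give $U_\C$ and $V_\C$ the holomorphic structures $\nabla^{0,1}$, so that $\nabla$ is their Chern connection.

Let $(e_1,e_2)$ be a local oriented orthonormal frame of $U$ and put $e=(e_1-ie_2)/\sqrt2$, so that $\scal{e}{e}=0$ and $\scal{e}{\bar e}=1$. The line bundles $L=\C e$ and $\overline L=\C\bar e$ are globally defined and $\nabla$-parallel. By \eqref{e:toledo}, their degrees are $2-2g$ and $2g-2$. Set
\[a=\Phi\bar e,\qquad b=\Phi e.\]
Since $\Phi$ is skew-adjoint,
\begin{equation}\label{e:phi}
\Phi s=(s,a)\,e+(s,b)\,\bar e\qquad\text{for all }s\in V_\C.
\end{equation}
It follows that $\tr\Phi^2=4(a,b)$, so $(a,b)=0$. From \eqref{e:flat} and \eqref{e:phi} we get
\begin{align}
\scal{Re}{\bar e}&=|b|^2-|a|^2,\label{e:curvL}\\
(Rs,\bar s)&=|(s,a)|^2+|(s,b)|^2-|(\bar s,a)|^2-|(\bar s,b)|^2.\label{e:curvV}
\end{align}
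The integral of \eqref{e:curvL} against $dx\,dy$ is $\pi\deg L<0$, so $a$ does not vanish identically.

As $f$ is harmonic, $\partial_z\otimes\bar e\mapsto a$ defines a holomorphic bundle map
\[TX\otimes\overline L\longrightarrow V_\C.\]
Its image generates a holomorphic line sub-bundle $A\subset V_\C$. The source has degree $0$, so $\deg A$ is the number of zeros of $a$, counted with multiplicity.

Let $s$ be a local unit section of $A$. Then $a$ is a multiple of $s$, and $(s,b)=0$. Curvature decreases in holomorphic sub-bundles \cite[Chapter 0, \S5]{GH}, so \eqref{e:curvV} gives
\[0\;\leq\;\pi\deg A\;\leq\;\int_X(Rs,\bar s)\,dx\,dy\;\leq\;-\int_X|a|^2\bigl(1-|(s,s)|^2\bigr)\,dx\,dy\;\leq\;0.\]
The last step is the Cauchy--Schwarz inequality $|(s,s)|\leq|s|\,|\bar s|=1$. Equality must hold throughout. Hence $a$ has no zeros, and $\bar s$ is everywhere proportional to $s$. In other words, $A=\ell\otimes\C$ for a real line sub-bundle $\ell\subset V$. The bundle $A$ is preserved by $\nabla_{\bar z}$, and by conjugation it is also preserved by $\nabla_z$. So $\ell$ is $\nabla$-parallel.

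The negative line bundle $\ell$ defines a $\rho$-equivariant map $\widetilde X\to\HH^{2,n}$. Its lift $u$ to the quadric is a unit section of $\ell$ over $\widetilde X$, so $\nabla u=0$. Write $a=\alpha u$, where $\alpha$ vanishes nowhere. Using \eqref{e:phi} and $\nabla_{\bar z}\Phi=0$, we find
\[\partial_zu=\Phi u=\alpha e,\qquad\partial_{\bar z}\partial_zu=\overline\Phi\Phi u=\alpha\bar a=|\alpha|^2u.\]
By the first equation, $u$ is a conformal space-like immersion with Gauss map $f$ and induced metric $2|\alpha|^2|dz|^2$. The Laplacian of this metric is $2|\alpha|^{-2}\partial_{\bar z}\partial_z$, so the second equation is \eqref{e:maximal}.
\end{proof}

\subsection{Uniqueness of the maximal surface}

\begin{proof}[Proof of Theorem \ref{t:area}]
Let $h=r_v\circ G_u:\tS\to\tS$. This map commutes with $\Gamma$, so it descends to a map of $\Sigma$ homotopic to the identity, which has degree $1$. Let $dA_u$ and $dA_v$ be the oriented area forms of $g_u$ and $g_v$, and define $\Jac h$ by $h^*dA_v=(\Jac h)\,dA_u$. Then
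\begin{equation}\label{e:degree}
\Area(v)=\int_\Sigma(\Jac h)\,dA_u.
\end{equation}

Put $w=v\circ h$ and $c=-\scal{w}{u}$. At each point $x$, both $u(x)$ and $w(x)$ are unit vectors of the negative definite space $G_u(x)^\perp$. Hence $c^2\leq1$, with equality only where $w=\pm u$.

Define an endomorphism $B$ of $T_x\tS$ by
\begin{equation}\label{e:B}
du\circ B=\pi_{G_u(x)}\circ dw=\pi_{G_u(x)}\circ dv\circ dh.
\end{equation}
Differentiating the identity $\scal{w}{du}=0$ gives, for all $\xi,\eta\in T_x\tS$,
\[g_u(B\xi,\eta)=\scal{dw(\xi)}{du(\eta)}=-\scal{w}{\Hess u(\xi,\eta)}.\]
So $B$ is self-adjoint, and $\tr B=2c$ by \eqref{e:maximal}. Its two eigenvalues are real with sum $2c$, and therefore $\det B\leq c^2$.

Now take determinants in \eqref{e:B}. The maps $du$ and $dv$ are isometries onto $G_u(x)$ and $G_v(h(x))$, and they preserve orientation by Lemma \ref{l:orientation}. The projection from $G_v(h(x))$ to $G_u(x)$ has determinant $\kappa\geq1$ by Lemma \ref{l:projection}. Thus
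\[\Jac h=\frac{\det B}{\kappa}\leq\frac{c^2}{\kappa}\leq c^2\leq1,\]
and \eqref{e:degree} gives $\Area(v)\leq\Area(u)$.

If the areas are equal, then $\Jac h=c^2=1$ everywhere. So $v\circ h=u$ as maps to $\HH^{2,n}$. Moreover $h$ descends to a local diffeomorphism of $\Sigma$ of degree $1$, so it is a reparametrization.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorems \ref{t:labourie} and \ref{t:gauss} provide an equivariant maximal space-like immersion $u$, which is an embedding by Lemma \ref{l:retraction}. If $v$ is another one, Theorem \ref{t:area} applies in both directions. The two areas are then equal, and $u$ and $v$ differ by a reparametrization.

Finally, let $S$ be a connected invariant maximal space-like surface on which $\Gamma$ acts cocompactly. It is complete, so its universal cover embeds in $\HH^{2,n}$ by Lemma \ref{l:retraction}. Hence $S$ is simply connected. Its Gauss map followed by $r_u$ is an equivariant map $S\to\tS$, so $\Gamma$ acts freely and properly discontinuously on $S$. The quotient is a closed surface with fundamental group $\Gamma$. By the classification of surfaces and the Dehn--Nielsen theorem, there is an equivariant diffeomorphism $\tS\to S$. The previous paragraph then gives $S=u(\tS)$.
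\end{proof}

\begin{proof}[Proof of Corollary \ref{c:labourie}]
Existence is Theorem \ref{t:labourie}. For $i=1,2$, let $f_i:\widetilde X_i\to\XX$ be equivariant, harmonic and weakly conformal. By Theorem \ref{t:gauss}, $f_i=G_{u_i}$ for an equivariant conformal maximal immersion $u_i$, so $f_i$ is an embedding by Lemma \ref{l:retraction}. By Theorem \ref{t:main}, $u_1=u_2\circ h$ for a reparametrization $h$. This $h$ is an isometry from $g_{u_1}$ to $g_{u_2}$, so it descends to a biholomorphism $X_1\to X_2$ homotopic to the identity.
\end{proof}

\begin{rmk}[Comparison with the work of Li]\label{r:comparison}
In \cite[Section 2]{Li}, Li shows that a maximal graph in flat pseudo-Euclidean space maximizes volume among space-like graphs with the same acausal boundary. He writes the competitor as a section of the normal bundle and applies the arithmetic-geometric mean inequality to the analogue of $B$. The common boundary is used to construct this section, to show that the eigenvalues of $B$ are positive, and to treat the case of equality.

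Here there is no boundary, and the two surfaces are not known in advance to be asymptotic. The section comes from completeness, its degree from equivariance, and its orientation from the Toledo invariant. In dimension $2$ the bound $\det B\leq(\tr B)^2/4$ needs no sign condition, and the case of equality is settled by the factor $c^2$, which comes from the curvature of $\HH^{2,n}$.
\end{rmk}

\begin{thebibliography}{BBZ07}

\bibitem[BBZ07]{BBZ}
T.~Barbot, F.~B\'eguin and A.~Zeghib, \emph{Constant mean curvature foliations of globally hyperbolic spacetimes locally modelled on $AdS_3$}, Geom. Dedicata \textbf{126} (2007).

\bibitem[BIW10]{BIW}
M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010).

\bibitem[BS10]{BS}
F.~Bonsante and J.-M.~Schlenker, \emph{Maximal surfaces and the universal Teichm\"uller space}, Invent. Math. \textbf{182} (2010).

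\bibitem[Cor88]{Corlette}
K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

\bibitem[CTT19]{CTT}
B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\SO_0(2,n)$}, Duke Math. J. \textbf{168} (2019). arXiv:1702.08799.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[HS12]{HS}
T.~Hartnick and T.~Strubel, \emph{Cross ratios, translation lengths and maximal representations}, Geom. Dedicata \textbf{161} (2012). arXiv:0908.4101.

\bibitem[Lab08]{LabEnergy}
F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008). arXiv:math/0512070.

\bibitem[Lab17]{LabCyclic}
F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank $2$}, Ann. of Math. (2) \textbf{185} (2017). arXiv:1406.4637.

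\bibitem[Li18]{Li}
Y.~Li, \emph{Dirichlet problem for maximal graphs of higher codimension}, arXiv:1807.11795.

\bibitem[LTW20]{LTW}
F.~Labourie, J.~Toulisse and M.~Wolf, \emph{Plateau problems for maximal surfaces in pseudo-hyperbolic spaces}, arXiv:2006.12190.

\bibitem[SST23]{SST}
A.~Seppi, G.~Smith and J.~Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, arXiv:2305.15103.

\bibitem[SU82]{SU}
J.~Sacks and K.~Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982).

\bibitem[SY79]{SY}
R.~Schoen and S.-T.~Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. (2) \textbf{110} (1979).

\bibitem[Tol79]{Toledo}
D.~Toledo, \emph{Harmonic maps from surfaces to certain Kaehler manifolds}, Math. Scand. \textbf{45} (1979).

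\end{thebibliography}

\end{document}
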